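\documentclass[a4paper,12pt]{amsart}

\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\usepackage{enumitem}
\usepackage[noadjust]{cite}

\newcommand{\G}{\mathcal{G}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\eps}{\varepsilon}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{defn}[thm]{Definition}

\title[A short proof for exchange-extremal trees]{A short proof of the characterisation of exchange-extremal trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Andriantiana, Razanajatovo Misanantenaina and Wagner proved that a tree with degree sequence $D$ which is exchange-extremal for a recursive invariant is the greedy tree $\G(D)$ if the recurrence rule is increasing, and the $\M$-tree $\M(D)$ if it is decreasing. Their proof reduces the two statements to earlier structure theorems, one for the Wiener index and one for the Hosoya index. We give a short proof that needs neither. A single construction turns the exchange condition into a linear order of the vertices, and the tree is then read off from this order.
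\end{abstract}

\maketitle

\section{Introduction}

Acyclic molecules built from the same atoms are modelled by trees with the same degree sequence, and many invariants from chemical graph theory have been optimised over such classes. For a given degree sequence $D$, the optimum is often one of two trees. In the \emph{greedy tree} $\G(D)$, the large degrees are packed around a root. In the \emph{$\M$-tree} $\M(D)$, they are interleaved with the small ones. Both are defined below (Definitions~\ref{def:greedy} and~\ref{def:M}). The following results are typical.
\begin{itemize}
\item The tree $\G(D)$ has the least Wiener index \cite{Wang08,ZXXP}, the most subtrees \cite{AWW,ZZGW} and the greatest spectral radius \cite{BL}.
\item The tree $\M(D)$ has the fewest matchings, the least energy and the most independent sets \cite{A13}.
\end{itemize}
Andriantiana, Razanajatovo Misanantenaina and Wagner \cite{ARW} traced many results of this kind to one theorem, which is the subject of this note.

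To state it, write $\bullet$ for the rooted tree with one vertex, and $[T_1,\dots,T_k]$ for the tree in which a new root is joined to the roots of $T_1,\dots,T_k$. Consider a real invariant $\rho$ of rooted trees that obeys a recursion
\begin{equation}\label{eq:rec}
\rho([T_1,\dots,T_k])=f_\rho(\rho(T_1),\dots,\rho(T_k))
\end{equation}
with a symmetric function $f_\rho$, its \emph{recurrence rule}. For $\eps\in\{1,-1\}$, we say that $\rho$ is \emph{of type $\eps$} if
\begin{enumerate}[label=\textbf{C.\arabic*}]
\item\label{C1} $\eps f_\rho$ increases strictly when an argument is increased or a further argument is added, and
\item\label{C2} $\eps\rho(B)>\eps\rho(\bullet)$ for every rooted tree $B$ with at least two vertices.
\end{enumerate}
Thus type $1$ is the increasing case (conditions I.1--I.3 of \cite{ARW}), and type $-1$ is the decreasing case (conditions II.1--II.3 of \cite{ARW}).

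\begin{defn}\label{def:exch}
Let $u$ and $v$ be distinct vertices of a tree $T$. Let $L_1,\dots,L_k$ be the components of $T-u$ that avoid $v$, rooted at neighbours of $u$, and let $R_1,\dots,R_\ell$ be the components of $T-v$ that avoid $u$, rooted at neighbours of $v$. We say that $u$ \emph{dominates} $v$ if $k\geq\ell$ and $\rho(L_i)\geq\rho(R_j)$ for all $i$ and $j$. The tree $T$ is \emph{$\rho$-exchange-extremal} if, of any two distinct vertices, at least one dominates the other.
\end{defn}

This is the definition from \cite{ARW}, where the decomposition is written as
\[T=[L_1,\dots,L_k]uHv[R_1,\dots,R_\ell].\]
The main result of that paper reads as follows.

\begin{thm}[\cite{ARW}]\label{thm:main}
Let $T$ be a $\rho$-exchange-extremal tree with degree sequence $D$.
\begin{itemize}
\item If $\rho$ is of type $1$, then $T$ is isomorphic to $\G(D)$.
\item If $\rho$ is of type $-1$, then $T$ is isomorphic to $\M(D)$.
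\end{itemize}
\end{thm}

The proof in \cite{ARW}, the only one we know of, shows that $\rho$ may be replaced by a particular invariant: the number of vertices in the first case, and the proportion of matchings that miss the root in the second. The shape of $T$ is then supplied by two separate theorems, namely the description of trees with the semi-regular property \cite{SWW,SzWW} and \cite[Theorem~22]{A13}.

Our proof uses no earlier result and no auxiliary invariant. To compare two vertices, we walk from both towards the middle of the path between them, and we compare the two branches found there. For type $-1$, each step of this walk reverses the outcome. The main point is that this rule is transitive. Once the vertices are linearly ordered, $\rho$ and all ties between its values disappear from the problem, and a short induction identifies the tree.

Some of the ingredients have precedents. Wang \cite{Wang08} compared the two halves of a path from the middle outwards, and sorted the vertices along each leaf-to-leaf path of a tree with least Wiener index. B{\i}y{\i}ko\u{g}lu and Leydold \cite{BL} described the greedy tree by a breadth-first ordering with decreasing degrees, which they obtained from the Perron vector. Conditions like~\ref{O2} below, with degrees in place of a linear order, occur in work on degree-based indices \cite{AR,DR}; there, equal degrees can leave several extremal trees. Finally, the monotonicity argument in Lemma~\ref{lem:dom} is also used in the reduction step of \cite{ARW}.

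We construct the order in Section~\ref{sec:order}, for both types at once. Sections~\ref{sec:inc} and~\ref{sec:dec} deduce the two parts of Theorem~\ref{thm:main}. Section~\ref{sec:conv}, which is not needed for the theorem, shows that the same method gives its converse.

We fix some conventions. A tree on at most two vertices is determined by its order, so we assume that $D=(d_1,\dots,d_n)$ with $n\geq3$ and $d_1\geq\dots\geq d_n$. The degree of $v$ is $d(v)$, and no vertex counts as its own descendant. Whenever we speak of a path $u'u\cdots vv'$, it is understood that $u\neq v$. For distinct vertices $u$ and $v$, let $B(u,v)$ be the component containing $u$, rooted at $u$, that remains when the first edge of the path from $u$ to $v$ is deleted. We abbreviate $\rho(B(u,v))$ to $\rho(u,v)$. In this notation, $u$ dominates $v$ if and only if
\begin{equation}\label{eq:dom}
d(u)\geq d(v)\quad\text{and}\quad\rho(u',v')\geq\rho(v',u')\ \text{ for every path } u'u\cdots vv'.
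\end{equation}

\section{Ordering the vertices}\label{sec:order}

Throughout this section, $\rho$ is of type $\eps$.

\begin{defn}
An \emph{$\eps$-ordering} of a tree is a linear order $<$ of its vertices such that
\begin{enumerate}[label=\textbf{O.\arabic*}]
\item\label{O1} $u<v$ implies $d(u)\geq d(v)$;
\item\label{O2} on every path $u'u\cdots vv'$, the relation $u<v$ is equivalent to $u'<v'$ if $\eps=1$, and to $v'<u'$ if $\eps=-1$.
\end{enumerate}
\end{defn}

The recursion \eqref{eq:rec} and conditions~\ref{C1} and~\ref{C2} are needed only for the following lemma.

\begin{lem}\label{lem:dom}
If $u$ dominates $v$, then $\eps\rho(u,v)\geq\eps\rho(v,u)$. In a $\rho$-exchange-extremal tree, the converse holds as well.
\end{lem}

\begin{proof}
Let $u$ dominate $v$. We prove the inequality, and also that equality forces $v$ to dominate $u$. If $v$ is a leaf, both claims follow from~\ref{C2}. Otherwise, put $x_i=\rho(L_i)$ and $y_j=\rho(R_j)$, with $L_i$ and $R_j$ as in Definition~\ref{def:exch}. By~\ref{C1},
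\[
\eps\rho(u,v)=\eps f_\rho(x_1,\dots,x_k)\geq\eps f_\rho(y_1,\dots,y_\ell)=\eps\rho(v,u).
\]
Equality requires that $k=\ell$ and $x_i=y_i$ for all $i$, and then $v$ dominates $u$.

Now let the tree be $\rho$-exchange-extremal, and let $\eps\rho(u,v)\geq\eps\rho(v,u)$. One of the two vertices dominates the other. If $v$ dominates $u$, then the first part gives equality, and hence $u$ dominates $v$ too.
\end{proof}

\begin{prop}\label{prop:order}
Every $\rho$-exchange-extremal tree $T$ has an $\eps$-ordering.
\end{prop}

\begin{proof}
For each pair of distinct vertices we decide which one precedes the other, by induction on their distance. If $u$ and $v$ are at distance $1$ or $2$, we put $u<v$ when $\eps\rho(u,v)>\eps\rho(v,u)$, and we settle ties by a fixed list of the vertices. Two vertices at distance at least $3$ are the ends of a unique path $u'u\cdots vv'$, and we order them as~\ref{O2} prescribes. So~\ref{O2} holds by construction. It remains to check~\ref{O1} and transitivity.

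\smallskip
\emph{Degrees.} We claim that $u<v$ implies $\eps\rho(u,v)\geq\eps\rho(v,u)$. This is clear at distance $1$ or $2$. For the induction step, consider a path $u'u\cdots vv'$, named so that $u<v$. By the induction hypothesis and Lemma~\ref{lem:dom}, $u$ dominates $v$, so that $\rho(u',v')\geq\rho(v',u')$. This is the required inequality, since $u'<v'$ if $\eps=1$ and $v'<u'$ if $\eps=-1$.

By Lemma~\ref{lem:dom}, every vertex therefore dominates those that it precedes. This gives~\ref{O1}. In particular, every non-leaf precedes every leaf.

\smallskip
\emph{Transitivity.} If $<$ is not transitive, there is a \emph{cyclic triple}: three vertices $u,v,w$, each of which precedes exactly one of the other two. Choose one for which the sum of the three distances is least.

Suppose first that $u,v,w$ lie on a path, and extend it to a path $x_0x_1\cdots x_m$ between two leaves. If $p<q$ and $p+q<m$, then $p$ outward steps lead from the pair $x_p,x_q$ to the leaf $x_0$ and the non-leaf $x_{p+q}$. Hence, by~\ref{O2},
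\begin{equation}\label{eq:path}
x_q<x_p\iff\eps^p=1\qquad(p<q,\ p+q<m).
\end{equation}
Let the triple be $x_i,x_j,x_k$ with $i<j<k$. Reversing the path if necessary, we have $i+k\leq m$. If $i+k<m$, then \eqref{eq:path} shows that $x_i$ precedes both or neither of $x_j$ and $x_k$. If $i+k=m$, then \eqref{eq:path}, applied from each end of the path, shows that $x_j<x_i$ and $x_j<x_k$ are both equivalent to $\eps^i=1$. In either case, the triple is not cyclic.

So $u,v,w$ lie in three different components of $T-c$ for some vertex $c$. Let $\bar u,\bar v,\bar w$ be their neighbours in the direction of $c$.
\begin{itemize}
\item If at most one of $\bar u,\bar v,\bar w$ equals $c$, then they are distinct. By~\ref{O2}, they form a cyclic triple with a smaller sum of distances.
\item If exactly two equal $c$, say $\bar u=\bar v=c$, then~\ref{O2} decides both pairs $u,w$ and $v,w$ from the pair $c,\bar w$. So $w$ precedes both or neither of $u$ and $v$.
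\item If all three equal $c$, then $u,v,w$ are sorted by decreasing value of $\eps\rho(\,\cdot\,,c)$, with ties settled by the fixed list. This is a linear order.
\end{itemize}
Each case is a contradiction, so $<$ is transitive.
\end{proof}

From now on, the vertices of a tree with an $\eps$-ordering are called $1,2,\dots,n$ according to their position. By~\ref{O1}, vertex $i$ has degree $d_i$.

\section{Increasing recurrence rule $f_\rho$}\label{sec:inc}

The greedy algorithm hands out the degrees in non-increasing order: first to the root, then to its children, then to the children of its first child, and so on. If vertices are numbered as they are created, this takes the following form.

\begin{defn}[cf.~\cite{Wang08,SWW}]\label{def:greedy}
Cut the list $2,3,\dots,n$ into consecutive blocks of lengths $d_1,d_2-1,\dots,d_n-1$. The \emph{greedy tree} $\G(D)$ is the tree on $\{1,\dots,n\}$ with root $1$ in which the children of $i$ form the $i$-th block.
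\end{defn}

\begin{prop}\label{prop:greedy}
A tree with degree sequence $D$ that has a $1$-ordering is $\G(D)$.
\end{prop}

\begin{proof}
Root the tree at $1$. We first show, by induction on the depth, that each vertex $u$ precedes its descendants. This is clear for the root. Let $u$ have parent $u'$, and suppose that $v<u$ for a descendant $v$ of $u$. Then $d(v)\geq d(u)\geq2$, so $v$ has a child $v'$. On the path $u'u\cdots vv'$, condition~\ref{O2} gives $v'<u'$, contrary to the induction hypothesis.

Now let $u<v$, and let $u'$ and $v'$ be children of $u$ and $v$ respectively. By the above, $u$ is not a descendant of $v$. So either $v'$ is a descendant of $u'$, or $u'u\cdots vv'$ is a path. In both cases $u'<v'$. Thus the list $2,\dots,n$ consists of the children of $1$, followed by the children of $2$, and so on, as in Definition~\ref{def:greedy}.
\end{proof}

Propositions~\ref{prop:order} and~\ref{prop:greedy} together prove the first part of Theorem~\ref{thm:main}.

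\section{Decreasing recurrence rule $f_\rho$}\label{sec:dec}

Let $d_1,\dots,d_t$ be the entries of $D$ that exceed $1$. They determine $D$, so we also write $\M(d_1,\dots,d_t)$ for $\M(D)$.

\begin{defn}[\cite{A13,ARW}]\label{def:M}
The \emph{$\M$-tree}, some of whose vertices carry labels $v_1,v_2,\dots$, is defined recursively.
\begin{enumerate}[label=(\roman*)]
\item If $t\leq d_t+1$, a vertex $v_1$ of degree $d_t$ is adjacent to vertices $v_2,\dots,v_t$ of degrees $d_{t-1},\dots,d_1$. All other vertices are leaves.
\item If $t\geq d_t+2$, start from $\M(d_{d_t},\dots,d_{t-1})$, with labels $v_1,\dots,v_\ell$. Let $s$ be least such that $v_s$ is adjacent to a leaf. Join one such leaf to new vertices $v_{\ell+1},\dots,v_{\ell+d_t-1}$, and attach new leaves to these until their degrees are $d_{d_t-1},\dots,d_1$ respectively.
\end{enumerate}
\end{defn}

Note that both steps leave every neighbour of a leaf labelled.

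\begin{prop}\label{prop:M}
A tree $T$ with degree sequence $D$ that has a $(-1)$-ordering is $\M(D)$, and the labels can be placed so that $v_1>v_2>\cdots$.
\end{prop}

\begin{proof}
We use induction on $t$. Root $T$ at its last non-leaf, the vertex $t$. If all other non-leaves are children of $t$, then $t\leq d_t+1$, and $T$ is the tree in (i) with $v_i=t+1-i$. This includes the case $t=1$.

Otherwise, some child $a$ of $t$ has a descendant that is not a leaf. Let $q$ be a deepest such descendant, and let $z$ be a child of $q$; see Figure~\ref{fig:M}. As $z$ is a leaf, we have $z>t$, and~\ref{O2} applied to the path $zq\cdots at$ gives $q<a$. Next, let $b$ be any sibling of $a$ and $y$ any descendant of $a$. The parent $p$ of $y$ is a non-leaf other than $t$, so $p<t$, and the path $yp\cdots tb$ gives $b<y$. In particular,
\[b<q<a.\]

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=0.8,dot/.style={fill=black,circle,inner sep=1.3pt}]
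\node[dot,label=above:$t$] (t) at (0,0) {};
\node[dot,label=above:$a$] (a) at (2,0) {};
\node[dot,label=above:$q$] (q) at (5,0) {};
\node[dot,label=above:$z$] (z) at (6.5,0) {};
\node[dot,label=above:$b$] (b) at (-2,0.9) {};
\node[dot] (c) at (-2,-0.9) {};
\node[dot] (b1) at (-3.4,1.3) {};
\node[dot] (b2) at (-3.4,0.5) {};
\node[dot] (c1) at (-3.4,-0.5) {};
\node[dot] (c2) at (-3.4,-1.3) {};
\node at (-2,0.1) {$\vdots$};
\draw (b)--(t)--(c);
\draw (b1)--(b)--(b2);
\draw (c1)--(c)--(c2);
\draw (t)--(a);
\draw[dotted,thick] (a)--(q);
\draw (q)--(z);
\draw[dashed] (a)--(7.3,1.6)--(7.3,-1.6)--(a);
\end{tikzpicture}
\caption{The induction step in Proposition~\ref{prop:M}.}
\label{fig:M}
\end{figure}

So a child of $t$ with a non-leaf descendant must be the largest child of $t$, and $a$ is the only one. Each of the $d_t-1$ siblings $b$ of $a$ is therefore a non-leaf (because $b<q$) whose children are all leaves. Moreover, $b$ precedes $a$, the descendants of $a$, the root $t$ and all leaves. It follows that the siblings of $a$ are exactly the vertices $1,\dots,d_t-1$. Since $q$, $a$ and $t$ are three further non-leaves, we have $t\geq d_t+2$.

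Delete the siblings of $a$ and their children, and call the resulting tree $T'$. Its non-leaves are $d_t,\dots,t-1$, with unchanged degrees, and $t$ has become its first leaf. Hence the inherited order is a $(-1)$-ordering. By the induction hypothesis, $T'$ is $\M(d_{d_t},\dots,d_{t-1})$ with labels $v_1>\dots>v_\ell$.

If a vertex $u\neq a$ of $T'$ is adjacent to a leaf $u'$ of $T'$, then $u'>t$, and the path $u'u\cdots at$ gives $u<a$. So $a$ is the largest vertex of $T'$ that is adjacent to a leaf, which means that $a=v_s$. Thus $T$ arises from $T'$ by step (ii), carried out at the leaf $t$. The new labels $v_{\ell+1},\dots,v_{\ell+d_t-1}$ go to the vertices $d_t-1,\dots,1$, so the sequence of labelled vertices is still decreasing.
\end{proof}

Propositions~\ref{prop:order} and~\ref{prop:M} give the second part of Theorem~\ref{thm:main}, whose proof is now complete.

\section{The converse}\label{sec:conv}

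The trees in Theorem~\ref{thm:main} do have the exchange property, as we now verify with a standard edge switch (see \cite{DR}, for example).

\begin{prop}
The tree $\G(D)$ is $\rho$-exchange-extremal for every $\rho$ of type $1$, and $\M(D)$ is $\rho$-exchange-extremal for every $\rho$ of type $-1$.
\end{prop}

\begin{proof}
Let $\rho$ be of type $\eps$. Among the trees on $\{1,\dots,n\}$ in which each $i$ has degree $d_i$, let $T$ maximise $\eps\sum_{\{i,j\}\in E(T)}ij$. Given a path $u'u\cdots vv'$, replace the edges $uu'$ and $vv'$ by $uv'$ and $vu'$. The result is a tree with the same degrees, and the maximised quantity changes by $-\eps(u-v)(u'-v')$. Hence $\eps(u-v)(u'-v')>0$, so the natural order is an $\eps$-ordering of $T$. By Proposition~\ref{prop:greedy} or~\ref{prop:M}, $T$ is $\G(D)$ or $\M(D)$ respectively.

We show that $u<v$ implies \eqref{eq:dom}, by downward induction on the distance between $u$ and $v$. The degree inequality is~\ref{O1}. On a path $u'u\cdots vv'$, condition~\ref{O2} and the induction hypothesis show that $u'$ dominates $v'$ if $\eps=1$, and that $v'$ dominates $u'$ if $\eps=-1$. In both cases, the first statement of Lemma~\ref{lem:dom} yields $\rho(u',v')\geq\rho(v',u')$.
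\end{proof}

\end{document}
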